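\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\MCG}{\mathrm{MCG}(\Sigma)}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hG}{\widehat G}
\newcommand{\Teich}{\mathrm{Teich}}

\title{Undistortion and geometric finiteness in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
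\maketitle

\begin{abstract}
We prove that a finitely generated irreducible subgroup of a mapping class group is parabolically geometrically finite (PGF) if and only if it is undistorted and each of its infinite order elements is pseudo-Anosov or a root of a multitwist. More generally, undistortion characterizes the reducibly geometrically finite (RGF) groups among groups whose reducible subgroups are virtually abelian. We also characterize PGF groups by their action on Teichm\"uller space. Finally, we show that an arbitrary RGF group is undistorted exactly when its peripheral subgroups are, which settles a question left open by Udall.
\end{abstract}

\section{Introduction}

The convex cocompact subgroups of a mapping class group $\MCG$ are modeled on convex cocompact Kleinian groups, and they can be recognized in several ways. Farb--Mosher \cite{FM} defined them by their action on Teichm\"uller space. Kent--Leininger \cite{KL08} and Hamenst\"adt \cite{Ham} showed that they are the finitely generated subgroups whose orbit maps to the curve graph $\cC(\Sigma)$ are quasi-isometric embeddings. Bestvina--Bromberg--Kent--Leininger \cite{BBKL} showed that they are the undistorted subgroups whose infinite order elements are all pseudo-Anosov.

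Mosher \cite{Mos} proposed that there should be a parallel theory of geometrically finite subgroups. Following Dowdall--Durham--Leininger--Sisto \cite{DDLS}, a finitely generated group $G<\MCG$ is \emph{parabolically geometrically finite} (PGF) if it is hyperbolic relative to finitely many virtual multitwist groups and its coned off Cayley graph $\hG$ equivariantly quasi-isometrically embeds in $\cC(\Sigma)$. Allowing arbitrary reducible peripheral subgroups gives the \emph{reducibly geometrically finite} (RGF) groups \cite{Udall,ABDHMW}. Examples come from Veech groups \cite{Tang} and from combination theorems \cite{Loa,Udall,ABDHMW}.

Udall \cite[Theorem 2]{Udall} proved that PGF groups are undistorted. To our knowledge there has been no converse, nor any other description of these groups comparable to those of convex cocompact groups. Our main result gives one. Call a subgroup \emph{reducible} if it preserves a nonempty multicurve, and \emph{irreducible} otherwise.

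\begin{mainthm}\label{thm:1}
A finitely generated irreducible subgroup $G<\MCG$ is PGF if and only if it is undistorted and every infinite order element of $G$ is pseudo-Anosov or has a nonzero power that is a multitwist.
\end{mainthm}

Nothing is assumed about the algebraic structure of $G$. Relative hyperbolicity is part of the conclusion, and so is the finiteness of the number of cusps. The case where $G$ contains no nontrivial multitwist is the theorem of \cite{BBKL}.

Theorem \ref{thm:1} follows from a result that allows any virtually abelian cusps, as for Kleinian groups. A \emph{cusp group} of $G$ is an infinite maximal reducible subgroup. Suppose that $G$ has a finite generating set $X$ and finitely many conjugacy classes of cusp groups, represented by a set $\cH$. Let $d_{\hG}$ be the word metric for the generating set $X\cup\bigcup\cH$. Let $d_{\rm cusp}$ be the weighted word metric in which a letter of $X$ has length $1$ and a letter $h\in H\in\cH$ has length $1+\log(1+|h|_H)$. Up to quasi-isometry, this is the metric that $G$ inherits from its Groves--Manning cusped space \cite{GM}. We write $d$ for a word metric on $\MCG$.

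\begin{mainthm}\label{thm:2}
Let $G<\MCG$ be a finitely generated irreducible subgroup, all of whose reducible subgroups are virtually abelian. The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $G$ is RGF.
\item $G$ is undistorted.
\item $G$ has finitely many conjugacy classes of cusp groups, and there is $\lambda$ with $d_{\hG}(1,g)\le\lambda\, d(1,g)+\lambda$ for all $g\in G$.
\end{enumerate}
In this case $G$ is RGF relative to representatives of its cusp groups. If every cusp group is virtually a multitwist group, these conditions are also equivalent to the following.
\begin{enumerate}[label=\textup{(\arabic*)},start=4]
\item $G$ has finitely many conjugacy classes of cusp groups, and an orbit map from $(G,d_{\rm cusp})$ to Teichm\"uller space is a quasi-isometric embedding.
\end{enumerate}
\end{mainthm}

Condition (3) is the one best suited to applications. It compares the smallest of our metrics on $G$ with the largest ambient metric, so it can be checked using Teichm\"uller geometry or a linear representation (Corollary \ref{cor:kleinian}).

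Our last result concerns arbitrary peripheral subgroups. Udall proved that an RGF group is undistorted under two further hypotheses: a strong distance formula for the peripheral subgroups, and a condition forbidding nested supports. He expected the first to be unnecessary \cite[Remark 6.2]{Udall}. We remove both.

\begin{mainthm}\label{thm:3}
An RGF group is undistorted in $\MCG$ if and only if each of its peripheral subgroups is undistorted in $\MCG$.
\end{mainthm}

The proof of Theorem \ref{thm:2} starts from a pigeonhole argument of \cite{BBKL}: a path in $G$ makes only slow progress in a subsurface with finite stabilizer. Cusps create two new difficulties. First, one long twist can account for the whole length of an element, and then undistortion says nothing about the rest of the word. Second, curves of different cusps can be disjoint. The cusps met by a path therefore need not be ordered by the Behrstock inequality, and many of them might share a proper subsurface.

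To handle this we use the fact that a long element of a cusp group twists on enough subsurfaces to cut every multicurve whose stabilizer in that group is finite. If its twisting is hidden in the middle of a larger subsurface, part of it must be undone nearby. That can only happen slowly, so hidden twisting has negligible total size. The remaining twisting is located near a geodesic of $\cC(\Sigma)$. This gives a quadratic bound for $d_{\hG}$ in terms of distance in $\cC(\Sigma)$, which hyperbolicity improves to a linear one.

\medskip
\noindent\textbf{Outline}: Section \ref{sec:facts} collects background, and Section \ref{sec:cusps} describes the cusp groups. Section \ref{sec:sums} contains the technical work, ending with Proposition \ref{prop:main}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:char}. Theorem \ref{thm:3} is proved in Section \ref{sec:undist}, using only Section \ref{sec:facts} and Subsection \ref{sub:general}. Section \ref{sec:apps} gives applications.

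\section{Definitions and facts}\label{sec:facts}

Throughout, $\Sigma$ is a connected oriented surface of genus $g$ with $n$ punctures and no boundary, of complexity $\xi=3g-3+n\ge2$.

\subsection{Hyperbolicity and notation}

We write $A\preceq B$ if $A\le\lambda B+\lambda$, where $\lambda$ is independent of the elements, paths and subsurfaces being considered. We write $A\approx B$ if $A\preceq B\preceq A$, and we put $t^+=\max\{t,0\}$. The next lemma is a form of Gromov's observation that subexponential distortion in a hyperbolic space is linear.

\begin{lemma}\label{lem:gap}
Let $z_0,\dots,z_m$ be vertices of a $\delta$-hyperbolic graph. Suppose that $\dist(z_i,z_{i+1})\le C$ and $|i-j|\le C(\dist(z_i,z_j)+1)^2$ for all $i,j$. Then $m\preceq\dist(z_0,z_m)$, with constant depending only on $\delta$ and $C$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a geodesic from $z_0$ to $z_m$, and let $w$ be a vertex of $\gamma$ at maximal distance $R$ from $\{z_i\}$. Let $w',w''$ be the vertices of $\gamma$ at distance $2R$ from $w$ on either side, or the endpoints of $\gamma$ if these are closer. Choose $z_i$ nearest to $w'$ and $z_j$ nearest to $w''$. The piecewise geodesic through $w',z_i,\dots,z_j,w''$ has length at most $2R+C^2(6R+1)^2$ and stays at least $R-C$ from $w$. By \cite[III.H.1.6]{BH}, its distance from $w$ is at most logarithmic in its length. Hence $R$ is bounded.

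Now assign to each vertex of $\gamma$ the index of a nearest $z_i$, using $0$ and $m$ at the ends. Adjacent vertices receive indices differing by at most $C(2R+2)^2$. The lemma follows.
\end{proof}

\subsection{Subsurface projection}

A \emph{domain} is an isotopy class of connected essential subsurfaces, other than a pair of pants. We include $\Sigma$ and the annuli about essential curves, and we give annuli complexity $0$. A domain is \emph{proper} if it is not $\Sigma$. We write $Y\subsetneq W$ if $Y\ne W$ is contained in $W$ and is not an annulus parallel to $\partial W$. In this case $\xi(Y)<\xi(W)$. Two distinct domains that are neither nested nor disjoint \emph{overlap}, written $Y\pitchfork W$.

Each domain $Y$ has a hyperbolic curve graph $\cC(Y)$ and a projection $\pi_Y$ \cite{MM99,MM00}. A multicurve \emph{cuts} $Y$ if its projection is nonempty. Thus $\partial W$ cuts $Y$ exactly when $W\pitchfork Y$ or $W\subsetneq Y$.

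Fix a marking $\mu$, and put $\pi_Y(x)=\pi_Y(x\mu)$ for $x\in\MCG$. If each of $u,v$ is a mapping class or a multicurve cutting $Y$, let $d_Y(u,v)$ be the diameter of $\pi_Y(u)\cup\pi_Y(v)$. This is equivariant and satisfies the triangle inequality.

\begin{proposition}[\cite{MM00,Beh,BKMM}]\label{prop:facts}
There is an integer $M\ge1$ such that the following hold for all $x,y\in\MCG$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The projection of a mapping class or multicurve to any domain has diameter at most $M$. For fixed $u$ and $v$, the numbers $d_Y(u,v)$ are bounded independently of $Y$.
\item \textup{(Behrstock inequality)} If $Y\pitchfork Z$, then $d_Y(x,\partial Z)\le M$ or $d_Z(x,\partial Y)\le M$.
\item \textup{(Bounded geodesic image)} If $Y\subsetneq W$ and $d_Y(x,y)>M$, then every geodesic in $\cC(W)$ from a point of $\pi_W(x)$ to a point of $\pi_W(y)$ has a vertex that does not cut $Y$.
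\item \textup{(Distance formula)} We have $d(x,y)\approx\sum d_Y(x,y)$, summed over the domains with $d_Y(x,y)>M$. In particular there are finitely many such domains, and $d_Y(x,y)\preceq d(x,y)$ for every $Y$.
\end{enumerate}
\end{proposition}

The vertex $v$ in (c) is disjoint from $\partial Y$, so $d_W(v,\partial Y)\le M$. Therefore, if $Y\subsetneq W$ and $d_Y(x,y)>M$, then
\begin{equation}\label{eq:between}
d_W(x,\partial Y)+d_W(\partial Y,y)\le d_W(x,y)+4M.
\end{equation}
If a mapping class $k$ preserves a multicurve $B$ that cuts $Y$, then
\begin{equation}\label{eq:fixed}
d_Y(1,k)\le d_Y(1,B)+d_{k^{-1}Y}(1,B),
\end{equation}
and by (a) the right side is bounded in terms of $B$ alone.

\begin{lemma}\label{lem:local}
Suppose that $x_0,\dots,x_m\in\MCG$ project to a $\lambda$-quasi-geodesic in $\cC(W)$. For each $Y\subsetneq W$ there is an interval $[a,b]\subset[0,m]$, of length bounded in terms of $\lambda$, such that $d_Y(x_i,x_j)\le M$ whenever $i,j\le a$ or $i,j\ge b$.
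\end{lemma}

\begin{proof}
By stability of quasi-geodesics, there is $R$ such that any geodesic from $\pi_W(x_i)$ to $\pi_W(x_j)$ lies within $R$ of the sets $\pi_W(x_k)$ with $k$ between $i$ and $j$. The indices $k$ with $d_W(x_k,\partial Y)\le R+2M$ form a set of bounded diameter. Let $[a,b]$ be the smallest interval containing these indices and their neighbors in $[0,m]$, with $a=b=0$ if there are none. Now apply Proposition \ref{prop:facts}(c).
\end{proof}

We use the following facts from \cite{BLM,Iv}. A reducible element $a$ of infinite order has a nonempty canonical reduction system $\sigma(a)$. It is natural under conjugation, is unchanged by taking nonzero powers, and crosses no curve with finite $\langle a\rangle$-orbit. The group $\MCG$ has a torsion free subgroup of finite index consisting of pure elements. A reducible group of pure elements has a canonical reduction system, and its restriction to each complementary component is trivial or contains a pseudo-Anosov element. Abelian subgroups are finitely generated, and they are undistorted by \cite{FLM}.

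\subsection{Relative hyperbolicity}

Let $G$ have a finite symmetric generating set $X$, and let $\cH$ be a finite collection of subgroups. The coned off Cayley graph $\hG$ has a cone point for each coset $gH$ with $H\in\cH$. The group $G$ is \emph{hyperbolic relative to} $\cH$ if $\hG$ is hyperbolic and \emph{fine}, meaning that each edge lies in finitely many circuits of each length \cite{Bow}. A \emph{relative geodesic} is a geodesic for the word metric $d_{\hG}$ of $X\cup\bigcup\cH$. An edge of it \emph{lies in} a coset if both its endpoints do. At most one edge of a relative geodesic lies in any given coset.

If $G$ is hyperbolic relative to $\cH$, then the following hold \cite{Bow,Osin,Tukia}. Each $H\in\cH$ is finitely generated and undistorted in $G$. The conjugates $gHg^{-1}$ attached to distinct cosets $gH$ have finite intersection. An infinite subgroup with bounded orbits in $\hG$ lies in one of these conjugates.

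\begin{definition}
A finitely generated group $G<\MCG$ is \emph{RGF relative to} $\cH$ if each $H\in\cH$ is reducible, $G$ is hyperbolic relative to $\cH$, and $d_{\hG}(x,y)\approx d_\Sigma(x,y)$ for $x,y\in G$. It is \emph{PGF} if moreover each $H\in\cH$ is a \emph{twist group}, that is, has a finite index subgroup of multitwists on a fixed multicurve.
\end{definition}

This agrees with the definitions in \cite{DDLS,ABDHMW}; see \cite[Lemma 3.3]{Udall} for the treatment of cone points. The inequality $d_\Sigma\preceq d_{\hG}$ is automatic, by \eqref{eq:fixed}.

\section{Cusps}\label{sec:cusps}

In this section, $G<\MCG$ is finitely generated and all of its reducible subgroups are virtually abelian.

\begin{lemma}\label{lem:cusp}
Every infinite reducible subgroup of $G$ lies in a unique cusp group. Distinct cusp groups have finite intersection, and each is its own normalizer in $G$. If $H$ is a cusp group, then the union $A_H$ of the systems $\sigma(a)$, over all $a\in H$ of infinite order, is a multicurve preserved by $H$.
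\end{lemma}

\begin{proof}
Say that two reducible elements of infinite order in $G$ are equivalent if they have commuting nonzero powers. If $a$ and $a'$ are both equivalent to $b$, then powers of them lie in the virtually abelian group $\Stab_G(\sigma(b))$. So the relation is transitive.

Let $E$ be an equivalence class. For $a,b\in E$, the curves of $\sigma(a)$ have finite $\langle b\rangle$-orbits, so they do not cross $\sigma(b)$. Thus $A=\bigcup_{a\in E}\sigma(a)$ is a multicurve. Put $H=\Stab_G(A)$.

Suppose that a reducible subgroup $R<G$ contains some $a\in E$. Since $R$ is virtually abelian, $rar^{-1}\in E$ for every $r\in R$. Hence $R$ normalizes $E$ and preserves $A$, so $R\le H$. It follows that $H$ is the only cusp group meeting $E$, and that $E$ is the set of infinite order elements of $H$. An element normalizing $H$ normalizes $E$, and so lies in $H$. Since every infinite subgroup of $\MCG$ has an element of infinite order, the lemma follows.
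\end{proof}

Let $\cY(H)$ consist of the annuli about the curves of $A_H$, together with the components of $\Sigma\setminus A_H$ that are not pairs of pants. These are pairwise disjoint domains, and there are at most $\xi$ of them.

\begin{definition}
A subset of $\cY(H)$ is \emph{full} if every multicurve with finite stabilizer in $H$ cuts one of its members.
\end{definition}

Full sets are nonempty, because a curve that fills $\Sigma$ together with $A_H$ has finite stabilizer in $H$.

\begin{lemma}\label{lem:geom}
For each cusp group $H$ there is $D$ such that the following hold for all $h\in H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_W(1,h)\le D$ for every domain $W\notin\cY(H)$.
\item The set of $Z\in\cY(H)$ with $d(1,h)\le D\,d_Z(1,h)+D$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_H$. It suffices to treat $h$ in a finite index subgroup $H_0$. We take $H_0$ to be free abelian and pure, preserving each curve of $A$ and each component of $\Sigma\setminus A$. Since $\sigma(h)\subset A$, each nontrivial $h\in H_0$ acts on each component trivially or as a pseudo-Anosov. So the restriction of $H_0$ to a component is trivial or is generated by a pseudo-Anosov.

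(a) If $A$ cuts $W$, apply \eqref{eq:fixed}. Otherwise $W\subsetneq Z$ for a nonannular $Z\in\cY(H)$. Choose $f\in H_0$ generating the restriction to $Z$, with $f=1$ if that restriction is trivial. Write $h=f^nk$, where $k$ is trivial on $Z$. Fix two curves filling $Z$. They are preserved by $k$, and one of them cuts $f^{-n}W$, so \eqref{eq:fixed} bounds $d_W(f^n,h)$. If $f\neq1$, its powers project to a quasi-geodesic in $\cC(Z)$ \cite{MM99}, so Lemma \ref{lem:local} bounds $d_W(1,f^n)$.

(b) Let $B$ be a multicurve with finite stabilizer in $H$, and let $\cZ$ be the set of members of $\cY(H)$ that it cuts. There are only finitely many possibilities for $\cZ$. It therefore suffices to prove, for a fixed $B$, that
\[
d(1,h)\preceq\max_{Z\in\cZ}d_Z(1,h).
\]
Restriction to the nonannular members of $\cZ$ is a homomorphism from $H_0$ to a free abelian group. Write $H_0=H_1\times H_2$, where $H_1$ is its kernel, and write $h=h_1h_2$ accordingly. Pseudo-Anosov elements act loxodromically, so $d(1,h_2)\preceq\max_{Z\in\cZ}d_Z(1,h)$.

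Each $k\in H_1$ is trivial on every component of $\Sigma\setminus A$ cut by $B$. Hence $k=\tau k'$, where $\tau=\prod T_\alpha^{n_\alpha}$ is a multitwist on the curves of $A$ crossed by $B$, and $k'$ fixes every curve of $A$ and of $B$. A nontrivial such $\tau$ does not preserve $B$, so $k\mapsto(n_\alpha)$ is a well defined homomorphism. Its kernel preserves $B$, and so is trivial. Also $kB=\tau B$, which gives $|n_\alpha|\preceq d_\alpha(B,kB)\preceq d_\alpha(1,k)$. Taking $k=h_1$, we obtain
\[
d(1,h_1)\preceq\max_\alpha d_\alpha(1,h_1)\preceq\max_\alpha d_\alpha(1,h)+d(1,h_2).
\]
The annuli about these curves $\alpha$ belong to $\cZ$, so this proves (b).
\end{proof}

Choose a set $\cH$ of representatives for the conjugacy classes of cusp groups. It is not yet known to be finite. A \emph{cusp of type} $H\in\cH$ is a coset $c=gH$. Put
\[
G_c=gHg^{-1},\qquad A_c=gA_H,\qquad \cY(c)=g\cY(H).
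\]
By Lemma \ref{lem:cusp}, $c\mapsto G_c$ is a bijection from cusps to cusp groups. Full subsets of $\cY(c)$ are defined using $G_c$. By equivariance, Lemma \ref{lem:geom} applies to any pair $p,q\in c$ in place of $1,h$.

If $W$ is a proper domain and $\Stab_G(\partial W)$ is infinite, let $c(W)$ be the cusp whose group contains it. Otherwise $c(W)$ is undefined. The notation $c(W)\ne c$ includes the undefined case. We will often use the following two observations.
\begin{itemize}
\item If $Y\in\cY(c)$, then $c(Y)=c$. We call such a $Y$ a \emph{cusp domain}.
\item If $c(W)\ne c$, then $\partial W$ has finite stabilizer in $G_c$. It therefore cuts a member of every full subset of $\cY(c)$.
\end{itemize}

\begin{definition}
Let $x,y\in G$, and let $p,q$ lie in a cusp $c$. A domain $Z\in\cY(c)$ is a \emph{$K$-witness} for $(x,p,q,y)$ if
\[
d_Z(p,q)\ge2d_Z(x,p)+2d_Z(q,y)+K.
\]
The pair $(p,q)$ is \emph{$K$-dominant} for $(x,y)$ if the set of $Z\in\cY(c)$ that are $K$-witnesses for $(x,p,q,y)$ or for $(y,p,q,x)$ is full.
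\end{definition}

Either kind of witness satisfies $d_Z(x,y)\ge K$.

\begin{lemma}\label{lem:lock}
Suppose that $Z$ is a $10M$-witness for $(x,p,q,y)$ and that $\partial W$ cuts $Z$. Then $d_W(x,p)\le2M$ or $d_W(q,y)\le2M$.
\end{lemma}

\begin{proof}
By symmetry, assume that $d_Z(\partial W,p)\ge\frac12d_Z(p,q)\ge d_Z(x,p)+5M$. If $W\subsetneq Z$, then \eqref{eq:between} forces $d_W(x,p)\le M$. Otherwise $W\pitchfork Z$. Both $d_Z(\partial W,p)$ and $d_Z(\partial W,x)$ exceed $M$, so by the Behrstock inequality $d_W(p,\partial Z)$ and $d_W(x,\partial Z)$ are at most $M$.
\end{proof}

\section{Sums of projections}\label{sec:sums}

\subsection{General estimates}\label{sub:general}

This subsection does not use the hypothesis of Section \ref{sec:cusps}. For $K\ge M$, put
\[
s_K(x,y)=\sum_{Y\ne\Sigma}\bigl(d_Y(x,y)-K\bigr)^+.
\]
We will be able to make $s_K$ small by increasing $K$, but the constants in the distance formula grow with the threshold. The next lemma avoids this circularity by using one threshold for each complexity. Its proof is a simplified version of the hierarchy construction in \cite{MM00}.

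Given $x$ and $y$, fix for each nonannular domain $W$ a geodesic $g_W$ from $\pi_W(x)$ to $\pi_W(y)$. The \emph{children} of $W$ at a vertex $v$ of $g_W$ are the annulus about $v$ and the components of $W\setminus v$ that are domains. If $Y\subsetneq W$ is not cut by $v$, then $Y$ is equal to or nested in a child at $v$.

\begin{lemma}\label{lem:sum}
Let $\eta>0$, and let $K\colon(0,\infty)\to[M,\infty)$ be any function. There are positive numbers $\epsilon_0,\dots,\epsilon_{\xi-1}$ and $a_0,\dots,a_\xi$, with $\sum_{j<\xi}a_j\epsilon_j\le\eta$, such that for all $x,y\in\MCG$,
\[
d(x,y)\le a_\xi\bigl(d_\Sigma(x,y)+1\bigr)+\sum_{j<\xi}a_j\,s_{K(\epsilon_j)}(x,y).
\]
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the smallest set of domains that contains $\Sigma$ and is closed under taking children. By Proposition \ref{prop:facts}(c) and induction, it contains every $Y$ with $d_Y(x,y)>M$. Let $L_j$ be the sum of $d_Y(x,y)+1$ over the $Y\in\mathcal T$ of complexity at least $j$. Then $L_\xi=d_\Sigma(x,y)+1$. The distance formula gives a constant $a_0$ with $d(x,y)\le a_0L_0$.

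A domain $W$ has at most $3(d_W(x,y)+1)$ children. So for $j<\xi$, at most $3L_{j+1}$ members of $\mathcal T$ have complexity $j$. For every $K\ge M$ it follows that
\[
L_j\le s_K(x,y)+(3K+4)L_{j+1}.
\]
Define successively $\epsilon_j=\eta/(\xi a_j)$ and $a_{j+1}=a_j(3K(\epsilon_j)+4)$. Then $a_jL_j\le a_js_{K(\epsilon_j)}(x,y)+a_{j+1}L_{j+1}$, and we sum over $j$.
\end{proof}

Now consider a sequence $x=x_0,\dots,x_m=y$ in $\MCG$. For an interval $J=[a,b]$ of indices, write $|J|=b-a$ and $d_Y(J)=d_Y(x_a,x_b)$.

A proper domain $Y$ is \emph{active} at $t$ if $d_Y(x,x_t)$, $d_Y(x_t,y)$ and $d_Y(x,y)$ all exceed $2M$. If $d_Y(x,y)>2M$, define $I_Y=[a,b]$ as follows. The index $a$ is the last with $d_Y(x,x_a)\le2M$, and $b$ is the first after $a$ with $d_Y(x_b,y)\le2M$. Then $Y$ is active at each of the $|I_Y|-1$ interior indices of $I_Y$, and
\begin{equation}\label{eq:active}
d_Y(x,y)\le d_Y(I_Y)+4M.
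\end{equation}
Similar intervals appear in \cite[Section 4]{BBKL}.

\begin{lemma}\label{lem:active}
There is $N_0$, depending only on $\Sigma$, such that at most $N_0$ domains are active at any index. Hence $\sum_Y(|I_Y|-1)\le N_0m$.
\end{lemma}

\begin{proof}
Suppose that $Y\pitchfork Z$ are both active at $t$. By the Behrstock inequality we may assume that $d_Y(x,\partial Z)\le M$. Then $d_Y(x_t,\partial Z)$ and $d_Y(y,\partial Z)$ exceed $M$. The same inequality now gives $d_Z(x_t,y)\le2M$, a contradiction. So the boundaries of the active domains lie in a single multicurve, which bounds their number.
\end{proof}

The next lemma is a form of the pigeonhole argument in \cite[Proposition 3.1]{BBKL}.

\begin{lemma}\label{lem:slow}
Let $H<\MCG$ be finitely generated, and let $\epsilon>0$. There are a finite set $\cF$ of proper domains and a constant $C$ with the following property. For every geodesic $x_0,\dots,x_m$ in the Cayley graph of $H$ and every proper domain $Y$,
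\[
d_Y(x_0,x_m)\le\epsilon m+C(n+1),
\]
where $n$ is the number of indices $i$ with $x_i^{-1}Y\in\cF$. If $\Stab_H(Y)$ is finite, then $n\le C$.
\end{lemma}

\begin{proof}
Fix an integer $\ell\ge M/\epsilon$. Let $\cF$ be the set of proper domains $Y_0$ such that $d_{Y_0}(1,h)>M$ for some $h$ with $|h|_H\le\ell$. It is finite by the distance formula. Cut the geodesic into at most $m/\ell+1$ blocks of length at most $\ell$. A block starting at $x_i$ contributes at most $M$ to $d_Y$ unless $x_i^{-1}Y\in\cF$, and it always contributes a bounded amount. This gives the inequality.

For each $Y_0\in\cF$, the vertices with $x_i^{-1}Y=Y_0$ lie in one coset of $\Stab_H(Y_0)$. If $\Stab_H(Y)$ is finite, then $n$ is at most the sum of the orders of the finite groups among these stabilizers.
\end{proof}

\begin{corollary}\label{cor:slow}
Let $H<\MCG$ be finitely generated, and let $\epsilon>0$. There is $K\ge M$ such that for all $h\in H$,
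\[
\sum_Y\bigl(d_Y(1,h)-K\bigr)^+\le\epsilon|h|_H,
\]
where the sum is over the proper domains with finite stabilizer in $H$.
\end{corollary}

\begin{proof}
Take a geodesic from $1$ to $h$, and put $\epsilon'=\epsilon/N_0$. For such a domain with $d_Y(1,h)>2M$, Lemma \ref{lem:slow} gives $d_Y(I_Y)\le\epsilon'|I_Y|+C$ with $C$ uniform. Put $K=C+\epsilon'+4M$. By \eqref{eq:active}, $(d_Y(1,h)-K)^+\le\epsilon'(|I_Y|-1)$. Now apply Lemma \ref{lem:active}.
\end{proof}

\subsection{Geodesics and cusps}

For the rest of this section, $G$ is as in Section \ref{sec:cusps}. We treat two settings together.
\begin{itemize}
\item In the \emph{word setting}, a geodesic is a geodesic in the Cayley graph of $G$ for the finite generating set $X$.
\item In the \emph{relative setting}, we assume that $\cH$ is finite, and a geodesic is a relative geodesic.
\end{itemize}
In the relative setting, Lemma \ref{lem:geom}(a) gives $D\ge M$ such that every edge $(p,q)$ and every domain $W$ satisfy
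\begin{equation}\label{eq:edge}
d_W(p,q)\le D,\quad\text{unless $(p,q)$ lies in a cusp $c$ with $W\in\cY(c)$.}
\end{equation}

Relative geodesics have edges of unbounded size, so the analog of Lemma \ref{lem:slow} needs a new argument.

\begin{lemma}\label{lem:relslow}
In the relative setting, for every $\epsilon>0$ there is $C$ with the following property. If $Y$ is a proper domain and no edge of the geodesic $x_0,\dots,x_m$ lies in $c(Y)$, then $d_Y(x_0,x_m)\le\epsilon m+C$. This includes the case where $c(Y)$ is undefined.
\end{lemma}

\begin{proof}
Put $K=5M+2D$. We claim that for each $\ell$ there is a finite set $\cF$ of proper domains such that the following holds. If a geodesic $x_0,\dots,x_k$ with $k\le\ell$ has no edge in $c(Y)$, and $d_Y(x_0,x_k)>K$, then $x_i^{-1}Y\in\cF$ for some $i$.

Suppose not. Then there is a sequence of such geodesics and domains $Y$, with $k$ fixed, along which each $x_i^{-1}Y$ leaves every finite set. Pass to a subsequence on which each label $x_i^{-1}x_{i+1}$ either is constant or tends to infinity in a fixed member of $\cH$. Call the edges of the second kind \emph{long}.

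Let $(p,q)$ be a long edge, lying in a cusp $c$. No other edge lies in $c$. By \eqref{eq:edge}, $d_Z(x_0,p)$ and $d_Z(q,x_k)$ are at most $D\ell$ for all $Z\in\cY(c)$. By Lemma \ref{lem:geom}(b), the $10M$-witnesses for $(x_0,p,q,x_k)$ eventually form a full set. Since $c(Y)\ne c$, one of them is cut by $\partial Y$. Lemma \ref{lem:lock} gives
\[
d_Y(x_0,p)\le2M\qquad\text{or}\qquad d_Y(q,x_k)\le2M.
\]
After passing to a further subsequence, each long edge always satisfies the same alternative.

Let $x_a$ be the end of the last long edge satisfying the first alternative, with $a=0$ if there is none. Let $x_b$ be the start of the next long edge, with $b=k$ if there is none. Then $d_Y(x_0,x_a)$ and $d_Y(x_b,x_k)$ are at most $2M+D$, so $d_Y(x_a,x_b)>M$. But $x_a^{-1}x_b$ is constant. By the distance formula, $x_a^{-1}Y$ stays in a finite set. This contradiction proves the claim.

Take $\ell\ge K/\epsilon$, and cut the given geodesic into at most $m/\ell+1$ blocks of length at most $\ell$. Each block contributes at most $D\ell$ to $d_Y$. It contributes at most $K$ unless it has a vertex with $x_i^{-1}Y\in\cF$. For $Y_0\in\cF$, the vertices with $x_i^{-1}Y=Y_0$ lie in one coset of $\Stab_G(Y_0)$. This group is finite or lies in a cusp group, so it has finite $d_{\hG}$-diameter. As the path is a relative geodesic, the number of these vertices is bounded in terms of $\cF$. The lemma follows.
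\end{proof}

\begin{proposition}\label{prop:passage}
In either setting, for every $\epsilon>0$ there is a finite set $\cH_\epsilon\subset\cH$ such that for every $K$ there is $C$ with the following property. Suppose that a geodesic $x_0,\dots,x_m$ and a proper domain $Y$ satisfy
\[
d_Y(x_0,x_m)>\epsilon m+C.
\]
Then $Y\in\cY(c)$ for a cusp $c$ with type in $\cH_\epsilon$, and some pair $p,q\in c$ is $K$-dominant for $(x_0,x_m)$. In the relative setting, $(p,q)$ is an edge of the geodesic.
\end{proposition}

\begin{proof}
We first show that, for large $C$, the cusp $c=c(Y)$ is defined and has type in a finite set $\cH_\epsilon$. In the relative setting, take $\cH_\epsilon=\cH$ and use Lemma \ref{lem:relslow}. In the word setting, apply Lemma \ref{lem:slow} to $G$. It shows that $\Stab_G(Y)$ is infinite and that $Y$ is a $G$-translate of a member of $\cF$. Let $\cH_\epsilon$ be the set of types of the cusps $c(Y_0)$ with $Y_0\in\cF$.

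Next, let $0<\delta\le\epsilon/2$. We claim that there is $C_\delta$ such that, if $C$ is large, some $p,q\in c$ satisfy
\begin{equation}\label{eq:outside}
d_Z(x_0,p)+d_Z(q,x_m)\le\delta m+C_\delta\quad\text{for all $Z$ with $c(Z)=c$.}
\end{equation}
In the relative setting, Lemma \ref{lem:relslow} shows that some edge $(p,q)$ lies in $c$. No other edge does, so applying the same lemma to the two remaining subpaths gives \eqref{eq:outside}.

In the word setting, let $\cF'$ be the set that Lemma \ref{lem:slow} gives for $\delta$. Call an index $i$ \emph{marked} if $x_i^{-1}Z\in\cF'$ for some $Z$ with $c(Z)=c$. Marked indices exist, since otherwise the lemma would bound $d_Y(x_0,x_m)$ by $\delta m$ plus a constant. If $i$ is marked, then $x_i^{-1}c$ is one of the finitely many cosets $c(Z_0)$ with $Z_0\in\cF'$. So $x_i$ is a bounded distance from $c$. Choose $p,q\in c$ at bounded distance from the first and last marked vertices. Applying Lemma \ref{lem:slow} before the first marked index and after the last gives \eqref{eq:outside}.

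Taking $Z=Y$ in \eqref{eq:outside}, we find
\[
d_Y(p,q)\ge\epsilon m/2+C-C_\delta.
\]
For large $C$, Lemma \ref{lem:geom}(a) forces $Y\in\cY(c)$. By Lemma \ref{lem:geom}(b) and Proposition \ref{prop:facts}(d), there is $D'\ge1$, depending only on $\cH_\epsilon$, such that the set of $Z\in\cY(c)$ with $d_Z(p,q)\ge d_Y(p,q)/D'-D'$ is full. Now choose $\delta=\epsilon/(4D')$, and then choose $C$ large. Each such $Z$ has $d_Z(p,q)\ge2(\delta m+C_\delta)+K$. By \eqref{eq:outside}, it is a $K$-witness for $(x_0,p,q,x_m)$.
\end{proof}

\subsection{Hidden and exposed domains}

Fix a geodesic $x=x_0,\dots,x_m=y$, and the geodesics $g_W$ of Subsection \ref{sub:general}. The constants $N_1$ and $N_2$ below depend only on $\Sigma$ and $M$.

\begin{definition}
A cusp domain $Y$ is \emph{large} if $d_Y(x,y)>M$. A proper domain $W$ \emph{hides} a large cusp domain $Y$ if
\[
Y\subsetneq W,\qquad c(W)\ne c(Y),\qquad d_W(x,\partial Y)>10M,\qquad d_W(\partial Y,y)>10M.
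\]
A large cusp domain is \emph{exposed} if no domain hides it.
\end{definition}

\begin{lemma}\label{lem:count}
There is $N_1$ with the following property. For each nonannular domain $W$ and each vertex $v$ of $g_W$, there are at most $N_1$ large cusp domains $Y\subsetneq W$ that are not cut by $v$ and are not hidden by any $W'\subsetneq W$. In particular, there are at most $N_1(d_\Sigma(x,y)+1)$ exposed domains.
\end{lemma}

\begin{proof}
We induct on the complexity of $W$. Each such $Y$ is one of the at most three children of $W$ at $v$, or is nested in one of the at most two nonannular children. Fix a nonannular child $V$, and consider the $Y$ nested in it. At most $\xi$ of them have $c(Y)=c(V)$. For any other, $V$ does not hide $Y$, so $d_V(x,\partial Y)\le10M$ or $d_V(\partial Y,y)\le10M$. Some vertex of $g_V$ does not cut $Y$, and this vertex lies within $11M$ of an end of $g_V$. There are at most $22M+2$ such vertices, and the inductive hypothesis applies to each of them.

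For the last statement, take $W=\Sigma$. Every large cusp domain fails to be cut by some vertex of $g_\Sigma$.
\end{proof}

\begin{lemma}\label{lem:hidden}
Suppose that $W$ hides $Y\in\cY(c)$. Let $u,v\in G$ be such that $d_W(u,\partial Y)$ and $d_W(v,\partial Y)$ exceed $2M$. Then no pair in $c$ is $3M$-dominant for $(u,v)$.
\end{lemma}

\begin{proof}
Suppose that some pair is. Since $c(W)\ne c$, the multicurve $\partial W$ cuts a domain $Z\in\cY(c)$ with $d_Z(u,v)\ge3M$. We cannot have $W\subsetneq Z$, because $Y\subsetneq W$ and members of $\cY(c)$ are not nested. So $W\pitchfork Z$. Both $\partial Y$ and $\partial Z$ lie in $A_c$, so $d_W(\partial Y,\partial Z)\le M$. Thus $d_W(u,\partial Z)$ and $d_W(v,\partial Z)$ exceed $M$. The Behrstock inequality gives $d_Z(u,v)\le2M$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:windows}
There is $N_2$ such that each large cusp domain $Y$ can be assigned an interval $J_Y=[a,b]$ of positive length with the following properties.
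\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_Y(x,x_a)\le M$ and $d_Y(x_b,y)\le M$. If $Y$ is exposed, the same holds with $Y$ replaced by any $Z\in\cY(c(Y))$.
\item If $Y$ is not exposed, then no pair in $c(Y)$ is $3M$-dominant for $(x_a,x_b)$.
\item $\sum_Y(|J_Y|-1)\le N_2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{host} $W$ of $Y$ is $\Sigma$ if $Y$ is exposed. Otherwise it is a chosen domain of least complexity that hides $Y$. We measure position in $\cC(W)$ by
\[
f(u)=d_W(x,u)-d_W(u,y).
\]
Note that $|f(u)-f(u')|\le2d_W(u,u')$ and $f(y)\ge f(\partial Y)-M$. Let $a$ be the last index with $f(x_a)<f(\partial Y)-10M$, or $0$ if there is none. Then $a<m$. Let $b$ be the first index after $a$ with $f(x_b)>f(\partial Y)+10M$, or $m$ if there is none.

(a) Let $Z\subsetneq W$ and $u\in G$. If $d_Z(x,u)>M$, then \eqref{eq:between} gives
\[
f(u)\ge d_W(x,\partial Z)+d_W(\partial Z,u)-4M-d_W(u,y)\ge f(\partial Z)-4M.
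\]
Symmetrically, if $d_Z(u,y)>M$, then $f(u)\le f(\partial Z)+4M$. Taking $Z=Y$ gives the first assertion. If $W=\Sigma$ and $Z\in\cY(c(Y))$, then $|f(\partial Z)-f(\partial Y)|\le2M$, which gives the second.

(b) Either $x_a=x$ or $|f(x_a)-f(\partial Y)|>10M$. In both cases $d_W(x_a,\partial Y)>5M$. The same holds for $x_b$, so Lemma \ref{lem:hidden} applies.

(c) Fix an index $t$. We bound the number of $Y$ for which $t$ is interior to $J_Y$. For such a $Y$ we have $|f(x_t)-f(\partial Y)|\le10M$. By the triangle inequality and \eqref{eq:between},
\[
2d_W(x,x_t)\ge f(x_t)+d_W(x,y)\ge2d_W(x,\partial Y)-14M.
\]
If the host $W$ is proper, it follows that $d_W(x,x_t)>3M$, and symmetrically that $d_W(x_t,y)>3M$. Also $d_W(x,y)>16M$ by \eqref{eq:between}. So $W$ is active at $t$. By Lemma \ref{lem:active}, there are at most $N_0+1$ possible hosts.

Fix the host $W$. Some vertex $v$ of $g_W$ does not cut $Y$, and it satisfies $|f(v)-f(x_t)|\le12M$. At the $i$-th vertex of $g_W$, the value of $f$ is within $M$ of $2i-\mathrm{length}(g_W)$. So there are boundedly many possibilities for $v$. By the choice of host, no $W'\subsetneq W$ hides $Y$. Lemma \ref{lem:count} now bounds the number of $Y$.
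\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{prop:main}
In either setting, let $\eta>0$ and $K_1\ge3M$. There are a finite set $\cH'\subset\cH$ and a constant $C$ such that every geodesic $x=x_0,\dots,x_m=y$ satisfies
\[
d(x,y)\le\eta m+C\bigl(d_\Sigma(x,y)+1\bigr)+C\sum_{Y\in\cE}d_Y(x,y).
\]
Here $\cE$ is the set of exposed domains $Y$ such that $c(Y)$ has type in $\cH'$ and contains a pair that is $K_1$-dominant for $(x,y)$. In the relative setting, this pair is required to be an edge of the geodesic.
\end{proposition}

\begin{proof}
Given $\epsilon>0$, put $\epsilon'=\epsilon/(N_0+N_2)$. Let $C_\epsilon\ge0$ be the constant of Proposition \ref{prop:passage} for $\epsilon'$ and $K=K_1+4M$. Put $K(\epsilon)=C_\epsilon+\epsilon'+4M$. Let $\cE_\epsilon$ be defined like $\cE$, with $\cH_{\epsilon'}$ in place of $\cH'$. Each proper domain $Y$ with $d_Y(x,y)>K(\epsilon)$ falls into one of three cases.

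\emph{Case 1: $d_Y(I_Y)\le\epsilon'|I_Y|+C_\epsilon$.} By \eqref{eq:active}, we have $d_Y(x,y)-K(\epsilon)\le\epsilon'(|I_Y|-1)$.

If Case 1 fails, Proposition \ref{prop:passage} applied to $I_Y$ shows that $Y$ is a cusp domain and that $c(Y)$ has type in $\cH_{\epsilon'}$. In particular, $J_Y$ is defined.

\emph{Case 2: $d_Y(J_Y)\le\epsilon'|J_Y|+C_\epsilon$.} By Lemma \ref{lem:windows}(a), we have $d_Y(x,y)-K(\epsilon)\le\epsilon'(|J_Y|-1)$.

\emph{Case 3: neither inequality holds.} Proposition \ref{prop:passage} gives a pair in $c(Y)$ that is $(K_1+4M)$-dominant for the ends of $J_Y$. In the relative setting this pair is an edge. By Lemma \ref{lem:windows}(b), $Y$ is exposed. By Lemma \ref{lem:windows}(a), the pair is then $K_1$-dominant for $(x,y)$. So $Y\in\cE_\epsilon$.

Summing, and using Lemmas \ref{lem:active} and \ref{lem:windows}(c), we obtain
\[
s_{K(\epsilon)}(x,y)\le\epsilon m+\sum_{Y\in\cE_\epsilon}d_Y(x,y).
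\]
The function $K(\epsilon)$ does not depend on the geodesic, so we may apply Lemma \ref{lem:sum} to it. That lemma uses finitely many values of $\epsilon$, and we let $\cH'$ be the union of the corresponding sets $\cH_{\epsilon'}$.
\end{proof}

\section{Characterization theorems}\label{sec:char}

We continue to assume that $G$ is finitely generated and that its reducible subgroups are virtually abelian.

\begin{proposition}\label{prop:finite}
If $G$ is undistorted, then it has finitely many conjugacy classes of cusp groups.
\end{proposition}

\begin{proof}
Work in the word setting. There is $\lambda$ such that every geodesic of length $m$ from $x$ to $y$ has $m\le\lambda d(x,y)+\lambda$. Apply Proposition \ref{prop:main} with $\eta=1/(2\lambda)$ and $K_1=3M$. We get a finite set $\cH'$ for which
\[
m\preceq d_\Sigma(x,y)+\sum_{Y\in\cE}d_Y(x,y).
\]
Let $H\in\cH$, choose $h\in H$ of infinite order, and take $x=1$ and $y=h^n$. As $n\to\infty$ we have $m\to\infty$, while $d_\Sigma(1,h^n)$ stays bounded. By Lemma \ref{lem:count}, the size of $\cE$ also stays bounded. So there are domains $Y_n\in\cE$ with $d_{Y_n}(1,h^n)\to\infty$. By Lemma \ref{lem:geom}(a), $Y_n\in\cY(H)$ for large $n$. Then $c(Y_n)$ has type $H$, so $H\in\cH'$.
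\end{proof}

\begin{proposition}\label{prop:embed}
Suppose that $\cH$ is finite and that $d_{\hG}\preceq d$ on $G$. Then $G$ is RGF relative to $\cH$.
\end{proposition}

\begin{proof}
Work in the relative setting, with $D$ as in \eqref{eq:edge}. Put $K_1=10M+4(2M+D)$, and apply Proposition \ref{prop:main} with $\eta$ small compared to the constant in $d_{\hG}\preceq d$. If a relative geodesic from $u$ to $v$ has no edge that is $K_1$-dominant for $(u,v)$, then $\cE$ is empty, and so
\begin{equation}\label{eq:nodominant}
d_{\hG}(u,v)\preceq d_\Sigma(u,v).
\end{equation}

\emph{A quadratic bound.} Let $x=x_0,\dots,x_m=y$ be any relative geodesic. Let $e_1,\dots,e_k$ be those of its edges that lie in a cusp and are $10M$-dominant for $(x,y)$. They lie in distinct cusps $c_1,\dots,c_k$.

Each $\cY(c_i)$ contains a large domain, because full sets are nonempty. That domain is exposed, by Lemma \ref{lem:hidden} with $(u,v)=(x,y)$. Lemma \ref{lem:count} therefore gives
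\[
k\le N_1(d_\Sigma(x,y)+1).
\]
The boundary of a large domain is within $M$ of $g_\Sigma$. Since $\cH$ is finite, $d_\Sigma(p,A_c)$ is uniformly bounded over all cusps $c$ and all $p\in c$. So the endpoints of each $e_i$ project within a bounded distance of $g_\Sigma$. Deleting the edges $e_i$ leaves $k+1$ subpaths, and the endpoints $u,v$ of each satisfy $d_\Sigma(u,v)\preceq d_\Sigma(x,y)$.

We claim that no edge of such a subpath is $K_1$-dominant for $(u,v)$. Suppose that $(p,q)$ is such an edge, lying in the cusp $c$. Then $c$ differs from every $c_i$. Let $Z\in\cY(c)$ be a $K_1$-witness for $(u,p,q,v)$ or for $(v,p,q,u)$.

We first show that $d_Z(u,x)\le2M+D$ or $d_Z(u,y)\le2M+D$. This is clear if $u=x$. Otherwise $u$ is an endpoint of some $e_i$. Since $c(Z)=c\ne c_i$, the multicurve $\partial Z$ cuts a $10M$-witness of $e_i$. By Lemma \ref{lem:lock}, one endpoint of $e_i$ is within $2M$ of $x$ or $y$ in $\cC(Z)$. By \eqref{eq:edge}, the two endpoints of $e_i$ are within $D$ of each other in $\cC(Z)$. This proves the assertion for $u$, and the same argument applies to $v$.

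Since $d_Z(u,v)\ge K_1>2(2M+D)$, one of $u,v$ is within $2M+D$ of $x$ and the other is within $2M+D$ of $y$. By the choice of $K_1$, the domain $Z$ is a $10M$-witness for $(x,p,q,y)$ or for $(y,p,q,x)$. This holds for a full set of $Z$. So $(p,q)$ is one of the $e_i$, a contradiction, and the claim is proved.

Applying \eqref{eq:nodominant} to each of the $k+1$ subpaths now gives
\[
d_{\hG}(x,y)\preceq\bigl(d_\Sigma(x,y)+1\bigr)^2\qquad\text{for all }x,y\in G.
\]

\emph{A linear bound.} By this inequality and \eqref{eq:edge}, the image of a relative geodesic under an orbit map to $\cC(\Sigma)$ satisfies the hypotheses of Lemma \ref{lem:gap}, with uniform constants. Hence $d_{\hG}\approx d_\Sigma$. In particular $\hG$ quasi-isometrically embeds in a hyperbolic graph, so it is hyperbolic.

\emph{Fineness.} Consider a circuit in $\hG$ with $n$ edges. Suppose that it passes from $p$ to $q$ through the cone point of $c$. The rest of the circuit joins $q$ to $p$ by Cayley graph edges and by passages through other cone points. Each of these moves the projection to any $Z\in\cY(c)$ by a bounded amount, so $d_Z(p,q)\preceq n$. By Lemma \ref{lem:geom}(b), $p^{-1}q$ lies in a finite set depending only on $n$. It follows that each edge of $\hG$ lies in finitely many circuits with $n$ edges.
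\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Virtually abelian subgroups are undistorted, so (1) implies (2) by Theorem \ref{thm:3}. Since $d_{\hG}\le d_G$, Proposition \ref{prop:finite} shows that (2) implies (3). Proposition \ref{prop:embed} shows that (3) implies (1), with peripheral subgroups $\cH$.

Now suppose that every cusp group is a twist group. Fix a point $o$ of Teichm\"uller space, and write $d_{\Teich}(x,y)$ for the Teichm\"uller distance from $xo$ to $yo$. If (4) holds, then $d_{\hG}\le d_{\rm cusp}\preceq d_{\Teich}\preceq d$, which gives (3).

For the converse we use Rafi's formula \cite{Rafi}. For every sufficiently large $K$,
\[
d_{\Teich}(x,y)\approx\sum_{Y\text{ nonannular}}d_Y(x,y)+\sum_{Y\text{ annular}}\log d_Y(x,y),
\]
where both sums are over the domains with $d_Y(x,y)>K$. By Lemma \ref{lem:geom}(a) and \eqref{eq:fixed}, a twist group $H\in\cH$ has uniformly bounded projections to all domains except the annuli about $A_H$. Hence $d_{\Teich}(1,h)\preceq\log(1+|h|_H)$ for $h\in H$. This gives $d_{\Teich}\preceq d_{\rm cusp}$.

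For the opposite inequality, assume (1)--(3) and take a relative geodesic of length $m$ from $x$ to $y$. It projects to a uniform quasi-geodesic in $\cC(\Sigma)$, so $m\preceq d_\Sigma(x,y)$. Suppose that an edge $(p,q)$ lies in a cusp $c$ of type $H$, and that $|p^{-1}q|_H$ is large. Since $H$ is undistorted, Lemma \ref{lem:geom}(b) gives an annulus $Z\in\cY(c)$ with $|p^{-1}q|_H\preceq d_Z(p,q)$. By Lemma \ref{lem:local} and \eqref{eq:edge}, $d_Z(p,q)$ differs from $d_Z(x,y)$ by a bounded amount. Distinct edges give distinct annuli, and all other edges have bounded weight. Summing the weights and using Rafi's formula, we get $d_{\rm cusp}(x,y)\preceq d_{\Teich}(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Suppose that $G$ is PGF. It is undistorted by Theorem \ref{thm:3}; for closed $\Sigma$ this is \cite[Theorem 2]{Udall}. A reducible element of infinite order has bounded orbits in $\hG$. It therefore lies in a conjugate of a peripheral subgroup, and has a power that is a multitwist.

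Conversely, suppose that $G$ is undistorted and that its elements are as in the statement. Let $R<G$ be an infinite reducible subgroup, and let $R_0$ be a pure subgroup of finite index in $R$, with canonical reduction system $A$. No element of $R_0$ is pseudo-Anosov on a component of $\Sigma\setminus A$, because each has a power that is a multitwist. So $R_0$ is trivial on every component, and it consists of multitwists on $A$. Thus $R$ is a twist group. By Theorem \ref{thm:2}, $G$ is RGF relative to representatives of its cusp groups, and these are twist groups.
\end{proof}

\section{Undistortion of RGF groups}\label{sec:undist}

In this section the peripheral subgroups are arbitrary reducible groups. The point of the proof is that one edge of a relative geodesic can cancel the projections of another only slowly.

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $G$ be RGF relative to $\cH$. The peripheral subgroups are undistorted in $G$, so they are undistorted in $\MCG$ if $G$ is.

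Conversely, suppose that each $H\in\cH$ is undistorted in $\MCG$. Let $x=x_0,\dots,x_m=y$ be a relative geodesic, and write $d_Y(i)=d_Y(x_{i-1},x_i)$. If the $i$-th edge is labeled by an element of $X$, put $\ell_i=1$. Otherwise choose a coset $c_i=x_iH$ in which it lies, put $G_i=x_iHx_i^{-1}$, and put $\ell_i=|x_{i-1}^{-1}x_i|_H$. The cosets $c_i$ are distinct. There is a uniform $\lambda$ with $\ell_i\le\lambda d(x_{i-1},x_i)$. Since $d_G(x,y)\preceq L:=\sum_i\ell_i$, it suffices to prove that $L\preceq d(x,y)$.

Say that a proper domain $Y$ \emph{belongs to} $i$ if $G_i$ is defined and $\Stab_{G_i}(Y)$ is infinite. The group $\Stab_G(Y)$ has bounded orbits in $\cC(\Sigma)$, and hence in $\hG$. So it is finite or lies in a conjugate of a peripheral subgroup. The conjugates attached to distinct cosets have finite intersection. Therefore $Y$ belongs to at most one index.

Let $\epsilon>0$. Apply Corollary \ref{cor:slow} to each $H\in\cH$. We obtain $K\ge M$, which we also take larger than all projections of elements of $X$, such that for every $i$,
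\begin{equation}\label{eq:notbelong}
\sum_{Y\text{ not belonging to }i}\bigl(d_Y(i)-K\bigr)^+\le\tfrac12\epsilon\,\ell_i.
\end{equation}

Now suppose that $Y$ belongs to $i$ and that $d_Y(i)>M$. The relative geodesic projects to a uniform quasi-geodesic in $\cC(\Sigma)$. Lemma \ref{lem:local} gives an interval $[a,b]$, of length at most a uniform constant $N\ge1$, which must contain the $i$-th edge. By the triangle inequality,
\[
d_Y(i)\le d_Y(x,y)+2M+\sum_{a<k\le b,\ k\ne i}d_Y(k).
\]
Put $K'=3M+NK$. For every $Y$ belonging to $i$, it follows that
\[
\bigl(d_Y(i)-K'\bigr)^+\le\bigl(d_Y(x,y)-M\bigr)^++\sum_{k\ne i}\bigl(d_Y(k)-K\bigr)^+.
\]
Sum this over all $i$ and all $Y$ belonging to $i$. Each $Y$ occurs at most once, and it belongs to none of the indices $k$ on the right. So by \eqref{eq:notbelong}, the last terms total at most $\frac12\epsilon L$. Using \eqref{eq:notbelong} again for the domains not belonging to $i$, we obtain
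\[
\sum_is_{K'}(x_{i-1},x_i)\le s_M(x,y)+\epsilon L.
\]

Apply Lemma \ref{lem:sum} to each edge, with $\eta=1/(2\lambda)$ and the function $\epsilon\mapsto K'$. The numbers $d_\Sigma(x_{i-1},x_i)$ are uniformly bounded. Summing over the edges gives a uniform $C$ with
\[
L\le\lambda\sum_id(x_{i-1},x_i)\le Cm+Cs_M(x,y)+\tfrac12L.
\]
Finally, $m\preceq d_\Sigma(x,y)\preceq d(x,y)$, and $s_M(x,y)\preceq d(x,y)$ by the distance formula. Hence $L\preceq d(x,y)$.
\end{proof}

\section{Examples and applications}\label{sec:apps}

Theorem \ref{thm:2} reduces the geometric finiteness of a type-preserving representation of a Kleinian group to a single inequality.

\begin{corollary}\label{cor:kleinian}
Let $G<\MCG$, and let $\psi\colon G\to\mathrm{Isom}(\mathbb H^n)$ have finite kernel and nonelementary geometrically finite image. Suppose that $g$ is pseudo-Anosov whenever $\psi(g)$ is loxodromic, and that preimages of parabolic subgroups are reducible. Fix $o\in\mathbb H^n$. If
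\begin{equation}\label{eq:kleinian}
\dist(o,\psi(g)o)\preceq d(1,g)\qquad\text{for all }g\in G,
\end{equation}
then $G$ is RGF and undistorted.
\end{corollary}

\begin{proof}
The group $G$ is finitely generated and irreducible. The image of a reducible subgroup contains no loxodromic element, so it is finite or parabolic. Thus reducible subgroups are virtually abelian, and the cusp groups are the preimages of the maximal parabolic subgroups. These fall into finitely many conjugacy classes. The graph $\hG$ is quasi-isometric to the convex hull of the limit set with its cusp horoballs coned off \cite{Bow}. So $d_{\hG}(1,g)\preceq\dist(o,\psi(g)o)$, and condition (3) of Theorem \ref{thm:2} holds.
\end{proof}

\begin{example}
Inequality \eqref{eq:kleinian} holds if the hyperbolic displacement of $\psi(g)$ is coarsely at most the Teichm\"uller displacement of $g$. Teichm\"uller discs are isometrically embedded, so we recover Tang's theorem \cite{Tang} for finitely generated nonelementary Veech groups.

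It also holds when $\psi$ can be seen in a linear representation. Let $\varrho$ be a finite dimensional representation of a finite index subgroup $\Gamma<\MCG$, such as the action on the homology of a characteristic cover. Suppose that the restriction of $\varrho$ to $G\cap\Gamma$ has $\psi$, acting on $\mathbb R^{n,1}$, as a subquotient. Then
\[
\dist(o,\psi(g)o)\preceq\log\|\varrho(g)\|\preceq d(1,g)\qquad\text{for }g\in G\cap\Gamma,
\]
and \eqref{eq:kleinian} follows because $G\cap\Gamma$ has finite index in $G$.

The type-preserving representation of the figure-eight knot group found by Kent--Leininger \cite{KL24} satisfies the other hypotheses of Corollary \ref{cor:kleinian}. We do not decide here whether it satisfies \eqref{eq:kleinian}.
\end{example}

\begin{example}
The combination theorems of \cite{ABDHMW} produce RGF free products $H_1*\dots*H_k$ from suitably positioned reducible subgroups. By Theorem \ref{thm:3}, such a product is undistorted whenever its factors are finitely generated and undistorted. No further information about the factors is needed.
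\end{example}

Dowdall--Durham--Leininger--Russell--Sisto \cite{DDLRS} proved that, for closed $\Sigma$, the $\pi_1\Sigma$-extension of a PGF group with cyclic peripheral subgroups is hierarchically hyperbolic. Combining this with Theorem \ref{thm:2} gives a criterion that does not mention the curve graph.

\begin{corollary}
Let $\Sigma$ be closed, and let $G<\MCG$ be finitely generated, irreducible and undistorted. Suppose that every infinite reducible subgroup of $G$ is cyclic and contains a nontrivial multitwist. Then the $\pi_1\Sigma$-extension of $G$ is a hierarchically hyperbolic group.
\end{corollary}

\end{document}
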